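# Exact strong-coupling response and pseudogap of one-dimensional fermion–boson mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Bragg spectrum and the optical conductivity of $N$ fermions coupled to the Bogoliubov phonons of a one-dimensional condensate, in the limit where $N$ and the coupling $g$ grow at a fixed ratio. The result is proved for the Fröhlich Hamiltonian without a momentum cutoff, at any fixed mass ratio and temperature. In a large condensate the spectrum is a comb of equidistant lines above a pseudogap, whose width is given by elliptic integrals. The width crosses over from $N^{1/3}g^{2/3}$ to $g^2/N$ and is parametrically smaller than the binding energy per fermion. At nonzero mean fermion density the comb collapses to a gapless sound line.

## 1. Introduction

Fermionic atoms in a Bose–Einstein condensate interact with its Bogoliubov phonons. When the condensate is only weakly deformed, the mixture realizes the Fröhlich many-polaron model with an adjustable coupling. Its dynamical response can be measured by Bragg spectroscopy.

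Ji, Maier and Komnik [1] studied this response in one dimension, using the random phase approximation and quantum Monte Carlo simulations of up to a dozen fermions. They found a pseudogap that opens with increasing coupling and closes with increasing fermion number. They suggested that it measures the polaron binding energy. Ji and Komnik [2] later related the suppression of Bragg weight at low density to an avoided crossing, using low-order diagrams.

Other treatments of the many-polaron response use weak coupling [3,4] or an effective low-energy theory [5]. At strong coupling, a single polaron is expected to absorb through Franck–Condon transitions in a frozen phonon cloud [6]. Rigorous work in related limits concerns strong-coupling ground state energies [7,8], Thomas–Fermi limits [9] and mean-field dynamics [10]. Such leading-order results do not give the Kubo response, since the excitations involved carry only a fraction $N^{-2}$ of the total energy. To our knowledge, the strong-coupling response of many polarons has not been obtained exactly.

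We obtain it here in the regime $N\sim g$, where Fermi pressure and induced attraction compete on the scale of the healing length. We find all line positions and weights in this limit, and hence the size of the pseudogap and the law by which it closes.

Section 2 defines the model and Section 3 states the results. Section 4 contains the many-body proof, and Section 5 compares with earlier work. The appendices treat the Thomas–Fermi problem and a Fermi sea in a static potential.

## 2. The model and observables

Consider $N$ spin-polarized fermions on a ring of length $L$. We set $\hbar=m=1$ and measure lengths in units of $\xi/\sqrt2$, where $\xi$ is the healing length. The Hamiltonian of Ref. [1] is then

$$
H=T+H_{\rm ph}+\sum_{k\ne0}V_k\rho_k(b_k+b_{-k}^\dagger),\qquad T=\sum_i\frac{p_i^2}{2},\qquad H_{\rm ph}=\sum_{k\neq0}\omega_kb_k^\dagger b_k, \tag{1}
$$

with $\rho_k=\sum_ie^{ikx_i}$ and

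$$
\omega_k=c|k|\sqrt{1+k^2},\qquad V_k^2=\frac{gc}{L}\frac{|k|}{\sqrt{1+k^2}} .
$$

The sound velocity $c$ is fixed by the mass ratio. In terms of the coupling $\lambda$ of Ref. [1], $g=\lambda^2L/c$. On a large ring, two static fermions interact through the potential $-ge^{-|x|}$.

We also write the last term of (1) as $-\sum_i\phi(x_i)$, which defines the phonon field $\phi$. Since $\sum_kV_k^2/\omega_k<\infty$, the Hamiltonian is well defined on the form domain of $H_0=T+H_{\rm ph}$ and has discrete spectrum.

Let $|m\rangle$, $E_m$ and $W_m$ be its eigenstates, energies and Gibbs weights at inverse temperature $\beta\in(0,\infty]$. Put $\omega_{nm}=E_n-E_m$. The Bragg spectral function and the conductivity are

$$
R_\chi(q,\omega)=\frac1L\sum_{m,n}(W_m-W_n)|\langle n|\rho_q|m\rangle|^2\delta(\omega-\omega_{nm}),\qquad \operatorname{Re}\sigma(q,\omega)=\frac{\pi\omega}{q^2}R_\chi(q,\omega).
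$$

As in Ref. [1], the optical conductivity is the limit $q\to0$. By the $f$-sum rule,

$$
S_q(d\omega)=\frac{2L}{\pi N}\operatorname{Re}\sigma(q,\omega)\,d\omega,\qquad\omega>0, \tag{2}
$$

is a probability measure. It contains both observables.

## 3. Strong-coupling results for the response function

For $0\le a<3/4$ define

$$
\Xi_a(s)=(1-a+as^2)^2-s^3,\qquad I_n(a)=\int_0^1\frac{s^n\,ds}{\sqrt{\Xi_a(s)}}.
$$

These integrals increase with $a$ and diverge as $a\to3/4$. Each $\nu>0$ therefore determines a unique $a$ through

$$
\nu=\frac{64a^3}{3\pi^2}I_2(a). \tag{3}
$$

The fermions will form a droplet of length $\ell=4aI_1(a)$. Its local Fermi velocity is $gv(x)$, where

$$
v=\frac{16a^2}{3\pi}s,\qquad |x|=2a\int_s^1\frac{u\,du}{\sqrt{\Xi_a(u)}},\qquad0\le s\le1. \tag{4}
$$

The scaled time of flight is $t(x)=\int_{-\ell/2}^xdy/v(y)$. Its total value is $\tau=t(\ell/2)=3\pi I_0(a)/(4a)$.

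Fix $c$, $\beta$ and nonzero wave numbers $q_L\in(2\pi/L)\mathbb Z$ with $q_L\to q\in\mathbb R$. We say that the spectrum converges to $S_\infty$ if, for every bounded continuous $h$,

$$
\lim_{L\to\infty}\ \limsup_{g\to\infty,\ N/g\to\nu}\left|\int h(\omega/g)\,S_{q_L}(d\omega)-\int h\,dS_\infty\right|=0 .
$$

**Theorem.**

*(i) If $\nu$ is independent of $L$, the spectrum converges to $\sum_{j\ge1}w_j(q)\,\delta_{j\Delta/g}$, where*

$$
\boxed{\ \Delta=\frac{4a}{3I_0(a)}\,g,\qquad w_j(q)=\frac{2}{\pi\nu\tau}\left|\int_{-\ell/2}^{\ell/2}e^{iqx}\sin\frac{j\pi t(x)}{\tau}\,dx\right|^2 .\ } \tag{5}
$$

*The weights sum to one.*

*(ii) If $\nu=\bar\varrho L$ with fixed $\bar\varrho>0$, the spectrum converges to the single line $\delta_{\bar v|q|}$, where $\bar v=\max(\pi\bar\varrho,\,3/\pi)$.*

In case (i), the share of the $f$-sum below any fixed fraction of $\Delta$ tends to zero. At $q=0$ only odd $j$ contribute, and $w_1(0)>0$ because its integrand is positive. Thus $\Delta$ is the width of the optical pseudogap.

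We have $I_2(0)=2/3$ and $I_0(0)=\frac13B(\frac13,\frac12)$, while $I_2/I_0\to1$ as $a\to3/4$. The two ends of the crossover are therefore

$$
\Delta\simeq\frac{(9\pi^2/2)^{1/3}}{B(\frac13,\frac12)}\,N^{1/3}g^{2/3}\quad(\nu\ll1),\qquad\qquad\Delta\simeq\frac{9g^2}{\pi^2N}\quad(\nu\gg1). \tag{6}
$$

At fixed $N$ the width increases strictly with $g$, since $\Delta/N\propto(a^2I_0I_2)^{-1}$.

Both parts of the theorem follow from a statement at fixed $L$. Let $\mathcal M$ be the set of minimizers of the Thomas–Fermi energy

$$
\mathcal E(\varrho)=\int\left(\frac{\pi^2}{6}\varrho^3-\frac12\varrho\Psi\right)dx,\qquad\Psi-\Psi''=2\varrho,\qquad\varrho\ge0,\qquad\int\varrho=\nu. \tag{7}
$$

Minimizers exist by the direct method. They satisfy $\pi\varrho=v:=\sqrt{2(\mu+\Psi)_+}$ with a multiplier $\mu$. By this equation, their potentials form a compact set in $C^2$. We call a minimizer *regular* if all zeros of $\mu+\Psi$ are simple.

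For a regular minimizer, let $\mathfrak h$ be the Hilbert space obtained from smooth functions with the seminorm below, and define $\mathcal A$ by

$$
\|f\|_{\mathfrak h}^2=\frac1\nu\int\varrho|f'|^2dx,\qquad\mathcal Af=-2(\mu+\Psi)f''-\Psi'f'. \tag{8}
$$

In the coordinate $dt=dx/v$ one has $\mathcal A=-\partial_t^2$. This is the wave operator familiar from the low-energy theory of trapped free fermions [12]. Appendix A shows that it is essentially self-adjoint on trigonometric polynomials.

**Proposition.** *Fix $L$, $\nu$ and an allowed wave number $q\neq0$, and suppose that all minimizers are regular. Every sequence with $g\to\infty$, $N/g\to\nu$ has a subsequence along which $S_q$, in the variable $\omega/g$, converges weakly. The limit is an average over $\mathcal M$ of the spectral measure of $\sqrt{\mathcal A}$ in the unit vector $f_0=e^{iqx}/q$.*

Appendix A verifies regularity for large $L$ and evaluates these measures, which gives the theorem.

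## 4. Derivation of the limiting spectrum

We prove the proposition by closing the equation of motion for the density. Throughout, $g$ is large. Constants $C$ may depend on $L,\nu,c,\beta$ and on fixed test functions. We use the scales

$$
\Lambda=\ln g,\qquad\kappa=g^{3/5},\qquad\zeta=g^{21/20},\qquad\Gamma=g^{6/5}.
$$

Put $K=H-E_0$. Completing squares with half of $H_{\rm ph}$, and using $E_0\le Cg^3$, gives

$$
H_0\le2K+Cg^3. \tag{9}
$$

The free Fermi and Bose partition functions then yield $\operatorname{Tr}e^{-K/g^2}\le e^{Cg}$. For finite $\beta$ this implies $\langle e^{\beta K/2}\rangle\le\operatorname{Tr}e^{-\beta K/2}\le e^{Cg}$. Hence the thermal moments satisfy

$$
\langle K^j\rangle\le C_jg^j, \tag{10}
$$

which also holds trivially at $\beta=\infty$.

### 4.1. Localization of the slow phonons

Let $Q_\alpha$ be the coefficients of $\phi$ in a real orthonormal Fourier basis, with wave numbers $k_\alpha$. Each mode contributes to $H_{\rm ph}$ the operator

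$$
-gc^2k_\alpha^2\,\partial_\alpha^2+\frac{1+k_\alpha^2}{4g}Q_\alpha^2-\frac{\omega_{k_\alpha}}2,\qquad\partial_\alpha=\partial/\partial Q_\alpha .
$$

Modes with $|k|\le\Lambda$ are called *slow* and the others *fast*. We write $T_s$ for the kinetic energy of the slow modes.

For a classical field $\varphi$ of zero mean, let $\epsilon_1\le\epsilon_2\le\dots$ be the levels of $p^2/2-\varphi$. The Pekar energy is

$$
\mathcal F(\varphi)=\sum_{j\le N}\epsilon_j+U(\varphi),\qquad U(\varphi)=\frac1{4g}\int(\varphi'^2+\varphi^2).
$$

It is the energy of a Slater determinant times a coherent state, so $\mathcal F\ge E_0$.

Cover the space of slow coordinates by closed cubes $\gamma$ of side $2\zeta$, centred on a lattice of spacing $\zeta$. We call them *cells*. Take a smooth product partition of unity $\sum_\gamma J_\gamma^2=1$ subordinate to the cells. The IMS localization formula gives

$$
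\sum_\gamma J_\gamma KJ_\gamma\le K+Cg\Lambda^3/\zeta^2\le K+1. \tag{11}
$$

An inequality holds *on a cell* if it holds for wave functions supported there. We write $X\prec A$ if $|\langle\psi|X|\psi'\rangle|^2\le\langle\psi|A|\psi\rangle\langle\psi'|A|\psi'\rangle$. By (11) and Cauchy–Schwarz, bounds $X_\gamma\prec y(K+\Gamma)$ on the cells imply $\sum_\gamma J_\gamma X_\gamma J_\gamma\prec2y(K+\Gamma)$.

Let $\varphi_\gamma$ minimize $\mathcal F$ among fields whose slow part lies in $\gamma$. Treat the modes $|k|\le\kappa$ in the coordinate representation, discarding their kinetic energy except $T_s$. Complete the squares for $|k|>\kappa$. On the cell $\gamma$ this gives

$$
H\ge T_s+\mathcal F(\varphi_\gamma)-C\kappa^3-CgN^2/\kappa\ge T_s+\mathcal F(\varphi_\gamma)-Cg^{12/5}. \tag{12}
$$

Call the cell *good* if $\mathcal F(\varphi_\gamma)\le E_0+g^3/\Lambda^4$. On a bad cell, (9) and (12) give

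$$
T_s\le K,\qquad H_0+g^3\le C\Lambda^4K. \tag{13}
$$

By (10) and (11), the total probability $\sum_{\rm bad}\langle J_\gamma^2\rangle$ tends to zero.

### 4.2. Fluctuations in a good cell

Let $P$ project onto $N$ lowest real orbitals of $h=p^2/2-\varphi_\gamma$. Let $n(x)$ be their density and put $\epsilon_F=\epsilon_N$. Suppressing the cell index, define

$$
H_{\rm ex}=\sum_ih_i-\sum_{j\le N}\epsilon_j,\qquad\delta\rho_k=\rho_k-n_k,\qquad D=g\sum_{k\ne0}\frac{|\delta\rho_k|^2}{k^2},
$$

where $n_k=\int ne^{ikx}dx$. Let $D_>$ be the fast part of $D$.

The field $\varphi_\gamma$ also minimizes $U(\varphi)-\int\varphi n$ under the same convex constraint. Therefore

$$
U'(\varphi_\gamma)\eta-\int\eta n\ \ge0 \tag{14}
$$

for every admissible variation $\eta$, with equality for fast variations. In particular, the fast part of $\varphi_\gamma$ is the field generated by $n$. We measure fast phonons relative to it:

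$$
\hat b_k=b_k+V_kn_{-k}/\omega_k,\qquad B=\sum_{|k|>\Lambda}\omega_k\hat b_k^\dagger\hat b_k.
$$

The following facts about the Fermi sea $P$ are proved in Appendix B.

**Lemma 1.** *Uniformly over good cells:*

*(a) One can assign a minimizer to each cell so that $(\epsilon_F+\varphi_\gamma)/g^2-(\mu+\Psi)\to0$ in $W^{2,3}$ and $n/g-\varrho\to0$ in $L^3$.*

*(b) $\sum_{|k|>p}|n_k|^2\le Cg^2/p$ for $1\le p\le3\kappa$.*

*(c) $D\le C(H_{\rm ex}+\Gamma)$ and $D_>\le C(H_{\rm ex}/\Lambda+\Gamma)$.*

They allow us to control the interacting system to accuracy $\Gamma$, although its energy is of order $g^3$.

**Lemma 2.** *On a good cell,*

$$
T_s+H_{\rm ex}+B+D\le C(K+\Gamma). \tag{15}
$$

*On the whole Hilbert space, $T_s\le C(K+\Gamma)$ and*

$$
Z:=\sum_{|k|>\kappa/2}\left(\omega_kb_k^\dagger b_k+\frac{g|\rho_k|^2}{k^2}\right)\le C\Lambda^4(K+\Gamma). \tag{16}
$$

*Proof.* Put $\eta=\phi-\varphi_\gamma$ and expand $H$ about $\varphi_\gamma$. The term (14) and the potential energy of the slow part of $\eta$ are nonnegative. Dropping them leaves

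$$
H\ge\mathcal F(\varphi_\gamma)+T_s+H_{\rm ex}+B-\int\eta\,\delta\rho-C\Lambda^3 .
$$

The fast part of $\int\eta\,\delta\rho$ is at most $B/2+CD_>$. The slow part is at most

$$
C\zeta\sum_{|k|\le\Lambda}|\delta\rho_k|\le D/\Lambda+C\zeta^2\Lambda^4/g .
$$

Lemma 1(c) and $\mathcal F\ge E_0$ now give (15).

On a good cell, Lemma 1(b) gives $Z\le2B+2D+Cg^3/\kappa^3$, and $g^3/\kappa^3=\Gamma$. On a bad cell, $Z\le C(H_0+g^3)$. The global bounds follow from (11), (13) and (15). ∎

The next lemma replaces the kinetic stress by a function of the density. It rests on a lower bound for a locally averaged energy, similar in spirit to quantum energy inequalities [13].

**Lemma 3.** *For each smooth function $s$ and each good cell there is a number $c_\gamma=O(g^3)$ such that*

$$
\sum_i\Big[p_is(x_i)p_i-2s(x_i)\big(\epsilon_F+\varphi_\gamma(x_i)\big)\Big]-c_\gamma\prec C(H_{\rm ex}+N).
$$

*Proof.* By linearity we may assume $1/3\le s\le2/3$. Let $A\ge0$ be the negative part of $h-\epsilon_F$, and set

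$$
H[s]=\sum_i\big(\sqrt s\,(h-\epsilon_F)\sqrt s\big)_i+\operatorname{Tr}sA .
$$

The Pauli principle gives $\sum_i(\sqrt sA\sqrt s)_i\le\operatorname{Tr}sA$. Hence $H[s]\ge0$, and likewise $H[1-s]\ge0$.

Since $\sqrt s\,p^2\sqrt s=psp-\sqrt s(\sqrt s)''$, we have $H[s]+H[1-s]=H_{\rm ex}+O(N)$. Thus $0\le H[s]\le H_{\rm ex}+CN$. The claim follows with $c_\gamma=-2\operatorname{Tr}sA$. ∎

### 4.3. Momentum balance

The continuity equation reads $[H,\rho_q]=qj_q$, with $j_q=\frac12\sum_i\{p_i,e^{iqx_i}\}$. The force in $[H,j_q]$ is singular at large phonon momenta. In the spirit of the commutator method of Ref. [14], we remove this part by adding the momentum density of those phonons.

Let $\theta$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Define

$$
u_k=k\,\theta(k/\kappa),\qquad j_q^{\rm ph}=\sum_ku_kb_{k+q}^\dagger b_k .
$$

A tilde on a field means that its Fourier coefficients are multiplied by $1-\theta(k/\kappa)$. Direct commutation gives

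$$
q[H,j_q+j_q^{\rm ph}]=\Theta+qY,\qquad\Theta=\sum_i\Big[q^2p_ie^{iqx_i}p_i+\frac{q^4}4e^{iqx_i}-iqe^{iqx_i}\tilde\phi'(x_i)\Big], \tag{17}
$$

where

$$
Y=\sum_k\Big[u_k(\omega_{k+q}-\omega_k)b_{k+q}^\dagger b_k+u_k(V_{k+q}-V_k)\rho_{k+q}b_k+(u_kV_k-u_{k-q}V_{k-q})\rho_{q-k}b_k^\dagger\Big].
$$

To justify this identity, first put a smooth ultraviolet cutoff on $V_k$. Every term is a bounded form on the form domain of $H_0$ and converges, together with the resolvent, as the cutoff is removed. The identity therefore holds between eigenstates of $H$. The same argument applies to (21) below.

The three coefficients in $Y$ are $O(k^2)$, $O(\sqrt g)$ and $O(\sqrt g)$. They vanish for $|k|<\kappa-|q|$. Cauchy–Schwarz gives

$$
Y\prec CZ,\qquad j_q^{\rm ph}\prec CZ/\kappa. \tag{18}
$$

On a bad cell, $\Theta\prec C\kappa(H_0+g^3)$. On a good cell we split the force as

$$
\int\rho\,e^{iqx}\tilde\phi'=\int\delta\rho\,e^{iqx}\tilde\varphi_\gamma'+\int n\,e^{iqx}\tilde\phi'+\int\delta\rho\,e^{iqx}\tilde\eta' .
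$$

In the last term, the fast modes are $\prec C\kappa(B+D)$ and the slow modes are $\prec D+C\zeta^2\Lambda^5/g$. Since $\Theta$ commutes with $J_\gamma$, Lemmas 2 and 3 together with (13) yield

$$
\Theta=\Theta_0+X,\qquad X\prec C\kappa\Lambda^4(K+\Gamma). \tag{19}
$$

Here $\Theta_0$ is the multiplication operator

$$
\Theta_0=\sum_{\rm good}J_\gamma^2\Big\{\sum_i\big[2q^2(\epsilon_F+\varphi_\gamma)-iq\tilde\varphi_\gamma'\big](x_i)\,e^{iqx_i}+c_\gamma-iq\int ne^{iqx}\tilde\phi'\Big\}, \tag{20}
$$

with new constants $c_\gamma=O(g^3)$.

The droplet can sit anywhere on the ring, so test functions must be allowed to depend on the phonon configuration. Let

$$
\chi=\exp\Big(i\sum_\alpha t_\alpha Q_\alpha/g^2\Big),
$$

with finitely many fixed real $t_\alpha$. A *test function* $f$ is a finite linear combination of terms $\chi e^{iqx}$. Its observable is $F[f]=\sum_if(x_i)$.

We have $[H,\chi]=\chi\varpi$, where $\varpi=\chi^\dagger T_s\chi-T_s$ is affine in the slow momenta. It satisfies

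$$
\varpi^2\le Cg^{-3}(T_s+1),\qquad[\varpi,[H,\varpi]]=O(g^{-3}).
$$

In particular $\chi^\dagger(K+\Gamma)\chi\le C(K+\Gamma)$, and similarly for $\chi^\dagger$. Factors of $\chi$ therefore preserve our form bounds. Commuting twice, we obtain

$$
[H,[H,\chi\rho_q]]=\chi\Theta_0+X_0+[H,X_1], \tag{21}
$$

where

$$
X_0=\chi\big[X+qY+q(j_q+j_q^{\rm ph})\varpi\big],\qquad X_1=\chi\big[\rho_q\varpi-qj_q^{\rm ph}\big].
$$

### 4.4. Passage to the response function

Give operators the scalar product

$$
(X,X')=\frac2N\sum_{E_n>E_m}(W_m-W_n)\,\omega_{nm}\,\overline{X_{nm}}\,X'_{nm},
$$

with seminorm $\|\cdot\|_*$. Let $\Omega$ multiply $X_{nm}$ by $\omega_{nm}/g$. Then $S_q$, in the variable $\omega/g$, is the spectral measure of $\Omega$ in $F[f_0]$.

**The remainders.** Put $e_m=E_m-E_0+\Gamma$ and

$$
|X|_-^2=\sum_mW_m\,e_m\,\big\|(K+\Gamma)^{-1/2}X|m\rangle\big\|^2 .
$$

For $j=0,1$ and $\omega=g\Omega>0$, the quantity $\omega(e_m+\omega)\Omega^{2j}(1+\Omega^2)^{-2}$ is at most $Cge_m$. Therefore

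$$
\|(1+\Omega^2)^{-1}\Omega^jX\|_*\le C|X|_-. \tag{22}
$$

If $X\prec y(K+\Gamma)$, then (10) gives $|X|_-\le Cy\Gamma$. Moreover,

$$
\langle m|\varpi(K+\Gamma)\varpi|m\rangle=e_m\langle m|\varpi^2|m\rangle+\tfrac12[\varpi,[H,\varpi]]\le Cg^{-3}e_m^2,
$$

so $|X\varpi|_-\le Cy\Gamma g^{-9/10}$. For $\rho_q$ we may take $y\Gamma=N$. For $j_q\prec C(T/g+gN)$ we may take $y\Gamma=Cg^2$. Together with (16), (18) and (19), this gives

$$
|X_0|_-\le C\Lambda^4g^{9/5}=o(g^2),\qquad|X_1|_-\le C\Lambda^4g^{3/5}=o(g). \tag{23}
$$

**The main term.** Let $G$ be a function of the positions and of finitely many $Q_\alpha$. Time reversal lets us choose real eigenstates. The $f$-sum rule, applied to the real and imaginary parts of $G$, gives

$$
\|G\|_*^2=\frac1N\Big\langle\sum_i|\partial_{x_i}G|^2+2gc^2\sum_\alpha k_\alpha^2|\partial_\alpha G|^2\Big\rangle. \tag{24}
$$

Give the minimizer assigned to a good cell the weight $\langle J_\gamma^2\rangle$. Along a subsequence, these distributions converge to a probability measure $\mathbb P$ on $\mathcal M$. Let $\mathfrak H=\int^\oplus\mathfrak h\,d\mathbb P$. A test function defines an element of $\mathfrak H$ when $Q_\alpha/g^2$ is replaced by the corresponding Fourier coefficient of $\Psi$.

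Equations (10), (11) and (15) give $\sum_{\rm good}\langle J_\gamma DJ_\gamma\rangle\le C\Gamma$. Thus each $\delta\rho_k/N$ tends to zero in mean square. By Lemma 1(a), the particle average of a continuous function of position and minimizer converges to its average with respect to $\nu^{-1}\varrho\,dx\,d\mathbb P$. For $G=F[f]$, the phonon term in (24) is $O(g^{-2})$. Consequently,

$$
(F[f],F[f_1])\longrightarrow(f,f_1)_{\mathfrak H} \tag{25}
$$

for all test functions $f$ and $f_1$.

Now let $G$ be the linear combination of the operators $\chi\Theta_0$ corresponding to $f$, minus $g^2F[f_1]$. We apply (24) to it.

By (9), $\langle\|\tilde\phi'\|_2^2\rangle\le Cg^4$. Phonon derivatives acting on $J_\gamma$, $\chi$ or $f_1$ therefore contribute at most $C\Lambda^3g^6/\zeta^2=o(g^4)$. By Lemma 1(b), those acting on $\tilde\phi$ contribute at most

$$
C\max_{\rm good}\sum_{|k|\le2\kappa}k^4|n_{k+q}|^2\le Cg^2\kappa^3=o(g^4).
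$$

For the position derivatives, convexity lets us treat each cell separately with weight $J_\gamma^2$. Bad cells contribute $o(g^4)$. In a good cell, the one-body function in $\partial_{x_i}G/g^2$ equals $(\mathcal Af-f_1)'+r$, where $\|r\|_3\to0$ uniformly by Lemma 1(a).

The Lieb–Thirring inequality [15], localized to the ring, bounds the integral of the cubed density of any fermion state by $C(\langle T\rangle+N)$. With Hölder's inequality it gives

$$
\sum_i|r(x_i)|^2\le C\|r\|_3^2\,(T/g^2+g).
$$

So $r$ is negligible, and $\limsup g^{-2}\|G\|_*\le\|\mathcal Af-f_1\|_{\mathfrak H}$. Combining this with (21)–(23), we arrive at

$$
\limsup\big\|(1+\Omega^2)^{-1}\big(\Omega^2F[f]-F[f_1]\big)\big\|_*\le\|\mathcal Af-f_1\|_{\mathfrak H}. \tag{26}
$$

**End of the proof.** Trigonometric polynomials form a core for $\mathcal A$ in each $\mathfrak h$. The exponentials $\chi$ span a dense subspace of $L^2(\mathbb P)$. Hence, for nonreal $z$ and any $\varepsilon>0$, there is a test function $f$ with $\|(\mathcal A-z)f-f_0\|_{\mathfrak H}<\varepsilon$.

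Choosing $f_1=f_0+zf$ in (26) gives

$$
\limsup\|F[f]-(\Omega^2-z)^{-1}F[f_0]\|_*\le C_z\varepsilon .
$$

Take the scalar product with $F[f_0]$, use (25), and let $\varepsilon\to0$. The result is

$$
\big(F[f_0],(\Omega^2-z)^{-1}F[f_0]\big)\longrightarrow\big(f_0,(\mathcal A-z)^{-1}f_0\big)_{\mathfrak H}.
$$

Both sides are Stieltjes transforms of probability measures, so these measures converge weakly. This proves the proposition. ∎

## 5. Discussion and conclusions

The strong-coupling pseudogap has a simple meaning. The fermions create a common potential well, which cannot follow a probe of frequency $\sim g$. The width $\Delta=\pi g/\tau$ is the oscillation frequency of a fermion at the Fermi level of this well. It is the many-body form of the Franck–Condon mechanism [6].

Equations (5) and (6) show both trends reported in Ref. [1]. A stronger coupling widens the pseudogap, and sufficiently many fermions close it. In our regime, however, the width differs from the binding energy. By (12) and Appendices A and B, the binding energy per fermion is of order $g^2$, whereas $\Delta$ is of order $g$. Nor is $\Delta$ a fixed multiple of the static single-polaron energy $g/2$, since $\Delta/g$ vanishes at both ends of the crossover. The pseudogap closes because the droplet becomes longer.

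Self-bound droplets also occur for an instantaneous attraction, where Łebek et al. [11] found the same saturation density $3g/\pi^2$. The dynamics is different. An instantaneous interaction conserves the fermion momentum and gives no optical absorption at nonzero frequency. The hydrodynamic mode spacing of a long droplet in Ref. [11] is also smaller than our $\Delta$ by a factor $\sqrt3$. The comb (5) is thus a signature of retardation.

The theorem is asymptotic, with $g\to\infty$ taken before $L\to\infty$. It does not resolve features of width $o(g)$ or peaks carrying a vanishing share of the $f$-sum. It gives no error estimate at the particle numbers simulated in Ref. [1], and it does not address the moderate-coupling mechanism of Ref. [2]. An experimental test requires a condensate dense enough for (1) to remain valid. If $g$ is expressed as an energy, the control parameter is $\nu=2N\hbar^2/(m\xi^2g)$.

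## Appendix A. The Thomas–Fermi droplet and its modes

### A.1. The wave operator

Suppose that $\mu+\Psi$ has zeros, all simple. On each component of $\{v>0\}$ use $dt=dx/v$ and $y=vf'$. The norm (8) becomes $(\pi\nu)^{-1}\int|y|^2dt$. The operator $\mathcal A$ becomes $-\partial_t^2$, and $y$ vanishes at both ends.

At the ends, $\partial_ty=\Psi'f'$ can be prescribed freely because $\Psi'\ne0$. Every smooth $y$ with compact support also comes from a smooth $f$. These functions are therefore dense in $H^2\cap H_0^1$, and the closure of $\mathcal A$ is the Dirichlet Laplacian. If $v>0$ everywhere, the closure is the periodic Laplacian in $t$, acting on $f$ modulo constants. In both cases, approximation in $C^3$ shows that trigonometric polynomials form a core.

For a single component, the frequencies are $j\pi/\tau$. Expanding $y=ive^{iqx}$ in the functions $\sqrt{2/\tau}\sin(j\pi t/\tau)$ gives the weights (5). They sum to one by Parseval's identity.

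### A.2. Proof of part (i)

The Euler–Lagrange equation $\Psi''=\Psi-2v/\pi$ has the first integral

$$
\Psi'^2=\Psi^2-\frac4{3\pi}v^3-e_L, \tag{A.1}
$$

where $e_L$ is a constant. Consider any sequence of minimizers with $L\to\infty$. We have

$$
0<\Psi\le\nu\coth(L/2),\qquad\int\Psi=2\nu,\qquad-\max\Psi<\mu\le\frac{\pi^2\nu^2}{2L^2}.
$$

A wide, flat trial density gives a negative upper bound on $\mathcal E$ independent of $L$. Thus $\max\Psi$ stays away from zero.

Place the maximum at the origin. A subsequence converges in $C^2_{\rm loc}$ to a nonzero integrable solution on the line, with $\mu\le0$. This solution decays together with its derivative, so $e_L\to0$. The limiting $\mu$ is strictly negative, since otherwise the right side of (A.1) would be negative for small $\Psi>0$. At every zero of $\mu+\Psi$ we then have $\Psi'^2=\mu^2-e_L>0$. Hence all minimizers are regular for large $L$.

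By (A.1), all components of $\{v>0\}$ have the same shape and are equally spaced. Their number is bounded, because the mass of each has a positive limit. If there were two or more, their separation would diverge. Moving them next to each other would then lower (7). So there is exactly one.

For the limiting solution, let $v_0$ and $\Psi_0$ be the central values. Set $a=v_0^2/(2\Psi_0)$ and $s=v/v_0$. Inside the droplet, (A.1) gives

$$
v_0=\frac{16a^2}{3\pi},\qquad\Psi=\Psi_0(1-a+as^2),\qquad|\Psi'|=\Psi_0\sqrt{\Xi_a(s)} .
$$

The condition $\Psi''(0)\le0$ means $a\le3/4$. Equality would give a constant solution, so $a<3/4$. Then $\Xi_a>0$ on $[0,1)$, because $1-a+as^2>\frac14+\frac34s^2\ge s^{3/2}$.

From $d\Psi=v\,dv$ we get $|dx|=2as\,|ds|/\sqrt{\Xi_a}$. Integrating $dx$, $v\,dx/\pi$ and $dx/v$ gives (4), (3) and the value of $\tau$. Since (3) fixes $a$, the limit is unique. The zeros are simple, so the flight times and weights converge as well. The proposition now gives part (i).

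### A.3. Proof of part (ii)

Put $\varrho_*=3/\pi^2$. Using $2\varrho=\Psi-\Psi''$, we can rewrite (7) as

$$
\mathcal E=-\frac{3\nu}{2\pi^2}+\frac{\pi^2}6\int\varrho(\varrho-\varrho_*)^2+\frac14\int(\Psi'^2+\Psi''^2). \tag{A.2}
$$

Suppose first that $\bar\varrho\ge\varrho_*$. The cubic $\varrho(\varrho-\varrho_*)^2$ exceeds its tangent at $\bar\varrho$ by $(\varrho-\bar\varrho)^2(\varrho+2\bar\varrho-2\varrho_*)\ge0$. The uniform density is therefore the only minimizer. It is regular, and $\mathcal Af_0=(\pi\bar\varrho q)^2f_0$.

Now let $\bar\varrho<\varrho_*$. A slab of density $\varrho_*$ shows that both integrals in (A.2) are bounded uniformly in $L$ for minimizers. Outside a set of bounded length and mass, $(\varrho,\Psi',\Psi'')$ is then within any prescribed distance of $(0,0,0)$ or $(\varrho_*,0,0)$. Both cases occur for large $L$, because $0<\bar\varrho<\varrho_*$.

The first case gives $e_L\to0$ in (A.1). The second gives $\mu\to-3/(2\pi^2)$. So the minimizers are again regular. At the maximum of $\Psi$ we have $v^2/2<\Psi\le2v/\pi$, so $v\le4/\pi$ everywhere. With $\bar v=\pi\varrho_*$,

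$$
\|(\mathcal A-\bar v^2q^2)f_0\|_{\mathfrak h}^2=\frac1\nu\int\varrho\,\big|\Psi''+3iq\Psi'-q^2(v^2-\bar v^2)\big|^2dx=O(1/L),
$$

uniformly for bounded $q$. The spectral measure of $\sqrt{\mathcal A}$ therefore concentrates at $\bar v|q|$, which proves part (ii).

## Appendix B. Estimates for the frozen Fermi sea

Here we prove Lemma 1.

**Convergence of the potential.** We use Weyl's law in the following form, which follows from Dirichlet–Neumann bracketing [16]. If $\varphi/g^2\to\Phi$ uniformly, with $\Phi$ continuous, and $N/g\to\nu$, then

$$
g^{-3}\sum_{j\le N}\epsilon_j\to\min_{\varrho\ge0,\ \int\varrho=\nu}\int\Big(\frac{\pi^2}6\varrho^3-\Phi\varrho\Big).
$$

Moreover, $\epsilon_N/g^2$ converges to the Lagrange multiplier. Concavity in $\Phi$ implies that $n/g$ converges weakly to the minimizing density.

For good cells, $U(\varphi_\gamma)-N\|\varphi_\gamma\|_\infty\le Cg^3$, so $\varphi_\gamma/g^2$ is bounded in $H^1$. Also $\mathcal F(\varphi_\gamma)\le\inf\mathcal F+o(g^3)$. By Weyl's law and lower semicontinuity, every sequence of good cells has a subsequence along which $\varphi_\gamma/g^2\to\Psi-2\nu/L$ uniformly, for some minimizer of (7).

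The heat kernel bound gives $n(x)\le e^{\epsilon_F/g^2}e^{-h/g^2}(x,x)\le Cg$. Let $\varphi^*$ solve $(1-\partial_x^2)\varphi^*=2g(n-N/L)$. By (14), the difference $r=\varphi_\gamma-\varphi^*$ contains only slow modes, and

$$
U(r)\le\mathcal F(\varphi_\gamma)-\mathcal F(\varphi^*)\le g^3/\Lambda^4 .
$$

Thus $\|r\|_{C^2}\le C\Lambda^{3/2}\|r\|_{H^1}=o(g^2)$. It follows that $\|\varphi_\gamma\|_{C^2}\le Cg^2$, so the convergence holds in $C^1$.

**Counting holes.** By regularity and compactness of $\mathcal M$, there is $c_0>0$ with the following property. For $|E-\epsilon_F|\le c_0g^2$, the function $E+\varphi_\gamma$ has a bounded number of zeros, each with slope of order $g^2$. Put $v_E=\sqrt{2(E+\varphi_\gamma)_+}$.

Impose Dirichlet conditions at these zeros and at distance $g^{-2/3}$ from them on the allowed side. If there are no zeros, make one cut anywhere. Each cut changes the level count by at most one. Forbidden arcs have no levels below $E$, and the short arcs have $O(1)$.

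On the remaining arcs, the Prüfer angle obeys $\vartheta'=v_E+(v_E'/2v_E)\sin2\vartheta$, and $\int|v_E'|/v_E\le C\Lambda$. The number of levels below $E$ is therefore $\pi^{-1}\int v_E+O(\Lambda)$. Since $\partial_E\int v_E\le C/g$,

$$
\#\{j\le N:\epsilon_F-\epsilon_j\le e\}\le C(e/g+\Lambda). \tag{B.1}
$$

For $e>c_0g^2$ this holds trivially.

Let $\mathcal N$ be the number of holes in $P$, and put $\mathcal N_1=\mathcal N+\Lambda$. Each level holds at most one hole. By (B.1), the $j$-th cheapest hole costs at least $g(j/C-\Lambda)$. Summing gives

$$
g\,\mathcal N_1^2\le C(H_{\rm ex}+g\Lambda^2). \tag{B.2}
$$

**Proof of (c).** Let $M=(1-P)e^{ikx}P$. The one-body $f$-sum rule reads

$$
\sum_{j\le N<l}(\epsilon_l-\epsilon_j)|M_{lj}|^2=Nk^2/2.
$$

Use (B.1) for occupied levels within $g|k|$ of $\epsilon_F$, and this sum rule for the others. Together with $\|M\|_{\rm HS}^2\le N$, this gives

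$$
\|M\|_{\rm HS}^2\le C\big(\Lambda+\min(|k|,g)\big).
$$

Decompose $\delta\rho_k$ into particle, hole and pair terms. The standard bounds on quadratic fermion operators [17] are as follows. On a vector $\psi$, the particle and hole terms each have norm at most $\|\mathcal N\psi\|$. Each pair term has norm at most $C\|M\|_{\rm HS}\|(\mathcal N+1)^{1/2}\psi\|$. Hence

$$
|\delta\rho_k|^2\le C\mathcal N_1\big(\mathcal N_1+\min(|k|,g)\big).
$$

Summing with the weight $g/k^2$ gives

$$
D\le Cg\mathcal N_1^2,\qquad D_>\le Cg\Big(\frac{\mathcal N_1^2}{\Lambda}+\Lambda\mathcal N_1\Big)\le Cg\Big(\frac{\mathcal N_1^2}{\Lambda}+\Lambda^3\Big).
$$

With (B.2), this proves (c).

**Proof of (b) and (a).** Translate the Slater determinant by $\pm y$. The two expectation values of $H_{\rm ex}$ are nonnegative, and their sum is at most $N\|\varphi_\gamma''\|_\infty y^2\le Cg^3y^2$. By (B.2), the translated projector satisfies

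$$
\|P_y-P\|_{\rm HS}^2=2\langle\mathcal N\rangle\le C(g|y|+\Lambda).
$$

Since $n(x)=\|P(x,\cdot)\|_2^2\le Cg$, it follows that

$$
\|n(\cdot+y)-n\|_2^2\le Cg(g|y|+\Lambda).
$$

Averaging over $|y|\le1/p$ gives $\sum_{|k|>p}|n_k|^2\le C(g^2/p+g\Lambda)$. This proves (b).

Part (b) upgrades the weak convergence of $n/g$ to convergence in $L^2$. The bound $n\le Cg$ then gives convergence in $L^3$. The equation for $\varphi^*$ and the bound on $r$ give convergence of the potential in $W^{2,3}$. The sequence of good cells was arbitrary, so the distance to $\mathcal M$ tends to zero uniformly. This proves (a). ∎

## References

[1] K. Ji, S. Maier, A. Komnik, *Dynamical response of ultracold interacting fermion-boson mixtures*, arXiv:1212.3535.

[2] K. Ji, A. Komnik, *Spectral weight suppression in response functions of ultracold fermion-boson mixtures*, arXiv:1602.05353.

[3] J. Tempere, J. T. Devreese, *Optical absorption of an interacting many-polaron gas*, arXiv:cond-mat/0004436.

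[4] W. Casteels, J. Tempere, J. T. Devreese, *Many-polaron description of impurities in a Bose-Einstein condensate in the weak coupling regime*, arXiv:1109.1122.

[5] L. Mathey, D.-W. Wang, W. Hofstetter, M. D. Lukin, E. Demler, *Luttinger liquid of polarons in one-dimensional boson-fermion mixtures*, arXiv:quant-ph/0401151.

[6] S. N. Klimin, J. T. Devreese, *Optical conductivity of a strong-coupling polaron*, arXiv:1310.4413.

[7] E. H. Lieb, L. E. Thomas, Commun. Math. Phys. 183 (1997) 511.

[8] I. Anapolitanos, M. Hott, *The Lieb–Thomas strategy for strongly coupled fermionic multipolarons with general external fields*, arXiv:1601.05272.

[9] S. Fournais, M. Lewin, J. P. Solovej, *The semi-classical limit of large fermionic systems*, arXiv:1510.01124.

[10] N. Leopold, S. Petrat, *Mean-field dynamics for the Nelson model with fermions*, arXiv:1807.06781.

[11] M. Łebek, J. Kopyciński, W. Górecki, R. Ołdziejewski, K. Pawłowski, *Phase diagram and elementary excitations of strongly interacting droplets with non-local interactions*, arXiv:2209.01887.

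[12] J. Dubail, J.-M. Stéphan, J. Viti, P. Calabrese, SciPost Phys. 2 (2017) 002.

[13] É. É. Flanagan, Phys. Rev. D 56 (1997) 4922.

[14] E. H. Lieb, K. Yamazaki, Phys. Rev. 111 (1958) 728.

[15] E. H. Lieb, W. E. Thirring, in *Studies in Mathematical Physics*, Princeton University Press, 1976, p. 269.

[16] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978, Sec. XIII.15.

[17] N. Benedikter, M. Porta, B. Schlein, Commun. Math. Phys. 331 (2014) 1087.
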